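\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Hom}{Hom}

\title{\textbf{A short classification of minimizing tangent maps\\
into complex projective space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the classification, due to Gianocca, Guerra and
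Ziener, of the smooth maps $\Sp^2\to\CP^n$ and $\Sp^3\to\CP^n$ with minimizing
$0$-homogeneous extension. One family of competitors treats all degrees and all
$n$ at once, including the case $n=1$ of Brezis, Coron and Lieb.
\end{abstract}

\section{Introduction}

Near a singular point, a minimizing harmonic map is modelled on a
\emph{tangent map}, that is, on a minimizer of the form
\[
  \hat u(x):=u(x/|x|),\qquad u\colon\Sp^{d-1}\to N .
\]
For $d=3$ and $N=\Sp^2$, Brezis, Coron and Lieb \cite{BCL} proved that $u$ is
constant or an isometry. The targets $N=\CP^n$ were studied by Fujioka
\cite{Fuj}, and a complete answer was recently found by Gianocca, Guerra and
Ziener \cite{GGZ}. Our aim is to give a simpler proof of their results. The
metric of $\CP^n$, $n\geq1$, is normalized so that projective lines are unit
spheres.

\begin{theorem}[\cite{GGZ}]\label{thm:3d}
Suppose that $u\colon\Sp^2\to\CP^n$ is smooth, harmonic and nonconstant, and
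that $\hat u$ is minimizing. Then $u$ is an isometry onto a projective line.
\end{theorem}

In the next dimension the model is the Hopf map $H\colon\Sp^3\to\CP^1$,
$H(z)=[z]$.

\begin{theorem}[\cite{GGZ}]\label{thm:4d}
Suppose that $u\colon\Sp^3\to\CP^n$ is smooth, harmonic and nonconstant, and
that $\hat u$ is minimizing. Then $u=\iota\circ H\circ Q$, where
$Q\in\mathrm O(4)$ and $\iota\colon\CP^1\to\CP^n$ is a holomorphic isometric
embedding.
\end{theorem}

For completeness we also include the converse.

\begin{theorem}[\cite{BCL,CG,Fuj,GGZ}]\label{thm:conv}
All maps in the conclusions of Theorems \ref{thm:3d} and \ref{thm:4d} have
minimizing $0$-homogeneous extensions.
\end{theorem}

Let us describe the proofs and their relation to earlier work. In Theorem
\ref{thm:3d} we may assume that $u$ is \emph{full}, meaning that its image lies
in no hyperplane. Its energy is then at least $4\pi n$. Our main observation,
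Proposition \ref{prop:upper}, is that minimality forces the opposite
inequality:
\begin{equation}\label{eq:intro}
  E(u)\leq4\pi n,\qquad\text{with strict inequality if }n\geq2 .
\end{equation}
Thus $n=1$ and $u$ has degree $\pm1$, and the theorem follows quickly.

To prove \eqref{eq:intro}, let $P_p$ be the orthogonal projection onto the line
$p\in\CP^n$. We compare $\hat u$ with
\begin{equation}\label{eq:competitor}
  v_a(r\omega):=\text{the top eigenline of }\ rP_{u(\omega)}+\eps(1-r)P_a,
  \qquad 0\leq r\leq1,\quad\omega\in\Sp^2,
\end{equation}
and average over $a\in\CP^n$. If $n=1$ and $u$ is the identity, then at scale
$\eps$ this competitor is asymptotic to a translate of $x/|x|$, so the
comparison loses nothing. For $n\geq2$ the same integrals appear, multiplied by
a weight smaller than one. Consequently they never have to be evaluated.

Averaging over deformations of the target is an idea used in \cite{BCL,GGZ}, and
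averages of shifted radial projections are familiar from \cite{HKL}. The
deformations in \cite{GGZ} are projective dilations. Together with integral
estimates from \cite{Fuj}, they give \eqref{eq:intro} for $n\geq3$, but only
$E(u)<12\pi$ for $n=2$. The longest part of that proof then excludes conics,
by means of a normal form, a second competitor with two singularities, and an
energy computation in spheroidal coordinates. The case $n=1$ is quoted from
\cite{BCL}. The competitor \eqref{eq:competitor} replaces all of these steps.
The lower bound $4\pi n$ is derived in \cite{GGZ} from the Eells--Wood
classification \cite{EW}; we prove it directly with the classical harmonic
sequence.

For Theorem \ref{thm:4d} we keep the plan of \cite{GGZ}: stability implies
horizontal conformality, this implies that $u$ factors through $H$, and Theorem
\ref{thm:3d} applies to the factor. In \cite{GGZ} the middle step uses a
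generic projection to $\CP^1$ and the Baird--Wood classification of harmonic
morphisms \cite{BaW}. We need neither: the twist of the fibres of $u$ is a
harmonic function without zeros, and hence is constant. Thus no earlier
classification theorem enters the proofs of Theorems \ref{thm:3d} and
\ref{thm:4d}. Theorem \ref{thm:conv} is reduced, as in \cite{GGZ}, to a theorem
of Coron and Gulliver \cite{CG}.

\section{Preliminaries on minimizing maps}

We write $E(v):=\frac12\int|dv|^2$, the integral being taken over the domain of
$v$, and we denote the metric of the target by $h$. Sobolev maps into $\CP^n$
are defined through the embedding $p\mapsto P_p$. The map $U=\hat u$ is
\emph{minimizing} if $E(U)\leq E(v)$ for every $v\in W^{1,2}(\B^d;\CP^n)$ with
trace $u$. When $d=3$ we have $E(\hat u)=E(u)$.

We use the following standard facts, see e.g.\ \cite{LW}. The stress-energy
tensor $\frac12|dv|^2g-v^*h$ is divergence-free if $v$ is smooth and harmonic,
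and weakly divergence-free if $v$ is minimizing. Smooth harmonic maps between
real-analytic Riemannian manifolds are real-analytic. Finally, let $u$ be smooth
and $U=\hat u$ minimizing, set $U_k:=\partial_kU$, and let
$\mathcal J\psi:=\nabla^*\nabla\psi-\sum_lR(\psi,U_l)U_l$ be the Jacobi
operator. Nonnegativity of the second variation in the direction $\eta\psi$
reads
\begin{equation}\label{eq:stable}
  0\leq\int_{\B^d}|\nabla\eta|^2|\psi|^2+\eta^2h(\mathcal J\psi,\psi)
\end{equation}
for $\eta\in C_c^\infty(\B^d\setminus\{0\})$ and every vector field $\psi$
along $U$ which is smooth away from $0$.

The next condition is well known, cf.\ \cite{BCL} and
\cite[Proposition 2.1]{GGZ}.

\begin{lemma}[Balancing]\label{lem:balance}
If $u\in C^\infty(\Sp^2;\CP^n)$ and $\hat u$ is minimizing, then
$\int_{\Sp^2}|du|^2\,\omega\,d\omega=0$.
\end{lemma}

\begin{proof}
Test the stress-energy tensor of $\hat u$ with the field $\eta(|x|)b$, where
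$b\in\R^3$ and $\eta\in C_c^\infty([0,1))$ equals $1$ near $0$. Since
$\partial_r\hat u=0$, we obtain
$\int_0^1\eta'\,dr\int_{\Sp^2}|du|^2\,b\cdot\omega\,d\omega=0$.
\end{proof}

\section{A deformation of \texorpdfstring{$\CP^n$}{CPn}}

\subsection{Polar coordinates and definitions}

If $z\in\C^{n+1}$ is a unit vector and $Z\perp z$, then the tangent vector to
$\CP^n$ at $[z]$ represented by $Z$ has length $2|Z|$. Given $a\in\CP^n$, choose
unitary coordinates in which $a=[1:0]$, and write
\[
  p=[\cos\tfrac\theta2:\xi\sin\tfrac\theta2],\qquad
  \theta=\operatorname{dist}(a,p)\in[0,\pi],\quad\xi\in\Sp^{2n-1}\subset\C^n .
\]
For $0<\theta<\pi$ the metric is
\begin{equation}\label{eq:polar}
  h=d\theta^2+\sin^2\theta\,|d\xi^{\parallel}|^2+4s\,|d\xi^\perp|^2,
  \qquad s=s(\theta):=\sin^2\tfrac\theta2,
\end{equation}
where $d\xi^\parallel$ is the component along $i\xi$ and $d\xi^\perp$ collects
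the remaining $2n-2$ components. Let $\mu$ be the invariant probability measure
on $\CP^n$. By \eqref{eq:polar}, the distance from any fixed point is
distributed under $\mu$ according to
\begin{equation}\label{eq:law}
  n\,s^{n-1}s'\,d\theta,\qquad s'=\tfrac12\sin\theta .
\end{equation}

For $t>0$, let $\Phi_t^a(p)$ be the eigenline of $P_a+tP_p$ belonging to its
largest eigenvalue. On the plane with orthonormal basis $(1,0),(0,\xi)$ we have
\[
  2(P_a+tP_p)=(1+t)\Id+\rho
  \begin{pmatrix}\cos\Theta&\sin\Theta\\ \sin\Theta&-\cos\Theta\end{pmatrix},
  \qquad \rho e^{i\Theta}:=1+te^{i\theta},
\]
with $\rho\geq0$ and $\Theta=\Theta(t,\theta)\in[0,\pi]$. On the orthogonal
complement of this plane the operator vanishes. Hence the largest eigenvalue is
simple unless $t=1$ and $p\perp a$, and in polar coordinates
\begin{equation}\label{eq:Phi}
  \Phi_t^a\colon(\theta,\xi)\mapsto(\Theta(t,\theta),\xi).
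\end{equation}
Note that $\Theta(t,0)=0$, while $\Theta(t,\pi)$ equals $0$ for $t<1$ and $\pi$
for $t>1$. When $n=1$ and $\CP^1$ is identified with $\Sp^2\subset\R^3$, formula
\eqref{eq:Phi} says that
\begin{equation}\label{eq:translate}
  \Phi_t^a(p)=\frac{tp+a}{|tp+a|}.
\end{equation}

\subsection{Averaging over the centre}

For $t\neq1$ define
\begin{equation}\label{eq:AB}
\begin{aligned}
  A_n(t)&:=\frac12\int_0^\pi
    \Big(\partial_\theta\Theta-\frac{\sin\Theta}{\sin\theta}\Big)^2
    s^{n-1}s'\,d\theta,
  &\qquad\alpha_n&:=\int_0^\infty A_n(t)\,dt,\\
  B_n(t)&:=\frac12\int_0^\pi(t\,\partial_t\Theta)^2\,s^{n-1}s'\,d\theta,
  &\beta_n&:=\int_0^\infty B_n(t)\,dt .
\end{aligned}
\end{equation}
We have $\beta_n>0$, since $\partial_t\Theta=\rho^{-2}\sin\theta$.

\begin{lemma}\label{lem:average}
For $t\neq1$, $p\in\CP^n$ and $X\in T_p\CP^n$,
\begin{align}
  \int_{\CP^n}|d\Phi_t^a(X)|^2\,d\mu(a)
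    &=\big(\mathbf 1_{\{t>1\}}+A_n(t)\big)|X|^2,\label{eq:ang}\\
  \int_{\CP^n}t^2|\partial_t\Phi_t^a(p)|^2\,d\mu(a)&=2nB_n(t).\label{eq:rad}
\end{align}
\end{lemma}

\begin{proof}
Since $|\partial_t\Phi_t^a|=|\partial_t\Theta|$, identity \eqref{eq:rad} follows
from \eqref{eq:law}.

The group $\mathrm U(n+1)$ acts transitively on unit tangent vectors, and
$\Phi_t^{ga}=g\Phi_t^ag^{-1}$. The left side of \eqref{eq:ang} is therefore
$c|X|^2$, with $c$ depending only on $n$ and $t$. Summing over an orthonormal
basis of $T_p\CP^n$ gives $2nc=\int|d\Phi_t^a|^2(p)\,d\mu(a)$. Put
$S:=\sin^2\frac\Theta2$, and let primes denote derivatives in $\theta$. By
\eqref{eq:polar} and \eqref{eq:Phi},
\[
  |d\Phi_t^a|^2=(\Theta')^2+\frac{\sin^2\Theta}{\sin^2\theta}+(2n-2)\frac Ss
  =\Big(\Theta'-\frac{\sin\Theta}{\sin\theta}\Big)^2
    +2\frac{S'}{s'}+2(n-1)\frac Ss .
\]
Integrating against \eqref{eq:law}, we find
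\[
  c=A_n(t)+\int_0^\pi(Ss^{n-1})'\,d\theta
   =A_n(t)+\sin^2\frac{\Theta(t,\pi)}2=A_n(t)+\mathbf 1_{\{t>1\}}.\qedhere
\]
\end{proof}

The following lemma contains all that we need to know about these integrals.

\begin{lemma}\label{lem:sum}
We have $\alpha_1+\beta_1=1$, and $\alpha_n+\beta_n<1$ for $n\geq2$.
\end{lemma}

\begin{proof}
Let $n=1$ and $w(x):=(x+a)/|x+a|$, so that $w(tp)=\Phi_t^a(p)$ by
\eqref{eq:translate}. The energy $E_R$ of $w$ in $\{|x|<R\}$ does not depend on
$a\in\Sp^2$. It thus equals its average over $a$, and for $R>1$ Lemma
\ref{lem:average} gives
\[
  E_R=4\pi\Big(R-1+\int_0^R(A_1+B_1)\,dt\Big).
\]
On the other hand $\frac12|dw|^2=|x+a|^{-2}=\ddiv\frac{x+a}{|x+a|^2}$, so
\[
  E_R=\int_{\Sp^2}\frac{R^2(R+a\cdot\omega)}{R^2+2R\,a\cdot\omega+1}\,d\omega
     =\int_{\Sp^2}(R-a\cdot\omega)\,d\omega+O(R^{-1})=4\pi R+O(R^{-1}).
\]
Letting $R\to\infty$ proves the first claim. The second follows because $n$
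enters \eqref{eq:AB} only through the weight $s^{n-1}$, and $s<1$ on $(0,\pi)$.
\end{proof}

\section{The energy of harmonic maps
\texorpdfstring{$\Sp^2\to\CP^n$}{S2 to CPn}}

The next estimate is known, see \cite[Theorem 4.1]{GGZ}. The proof below is the
standard argument with harmonic sequences \cite{BuW,Wol}, which we include to
keep the paper self-contained.

\begin{proposition}[Lower bound]\label{prop:lower}
A full harmonic map $u\in C^\infty(\Sp^2;\CP^n)$ satisfies $E(u)\geq4\pi n$. If
equality holds, then $u$ is holomorphic or anti-holomorphic.
\end{proposition}

We first recall the usual formalism \cite[\S1]{BuW}. A smooth map
$\Sp^2\to\CP^n$ is the same as a line subbundle $L$ of $\Sp^2\times\C^{n+1}$.
Every subbundle inherits a connection by orthogonal projection and hence, the
base being a Riemann surface, a holomorphic structure. In a local coordinate
$z=x+iy$, let $A'_L,A''_L\colon L\to L^\perp$ be the $L^\perp$-components of
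$\partial_z$ and $\partial_{\bar z}$, and set
\[
  e'(L):=\frac1\pi\int|A'_L|^2\,dx\,dy,\qquad
  e''(L):=\frac1\pi\int|A''_L|^2\,dx\,dy .
\]
The pullback of $T\CP^n$ is $\Hom(L,L^\perp)$, and $A'_L,A''_L$ are the two
components of the differential of the map. Accordingly,
\begin{equation}\label{eq:degree}
  E(L)=4\pi\big(e'(L)+e''(L)\big),\qquad\deg L=e''(L)-e'(L),
\end{equation}
where $\deg L$ is the Chern number of the bundle. The harmonic map equation is
$\nabla_{\bar z}A'_L=0$, or equivalently $\nabla_zA''_L=0$.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
\textbf{Step 1: The next bundle.} Let $L$ be harmonic with $A'_L\not\equiv0$.
As $A'_L$ is holomorphic, its image extends across its zeros to a holomorphic
line subbundle $L_+\subset L^\perp$. Thus $\partial_z$ maps sections of $L$ into
$L\oplus L_+$, and $\partial_{\bar z}$ maps sections of $L_+$ into
$L\oplus L_+$. Differentiating the relation $L\perp L_+$ gives
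\[
  A''_{L_+}=-(A'_L)^*\colon L_+\to L .
\]
This adjoint is annihilated by $\nabla_z$, and so is the inclusion
$L\subset L_+^\perp$. Hence $L_+$ is harmonic. Moreover $A'_L\,dz$ is a nonzero
holomorphic section of $K\otimes\Hom(L,L_+)$, where the canonical bundle $K$ of
$\Sp^2$ has degree $-2$. We conclude that
\begin{equation}\label{eq:step}
  e''(L_+)=e'(L),\qquad\deg L_+-\deg L\geq2 .
\end{equation}
If $A''_L\not\equiv0$, exchanging $z$ and $\bar z$ produces a harmonic $L_-$,
and the two constructions are mutually inverse.

\textbf{Step 2: The sequence.} Starting from $L_0=u$, iterate in both
directions for as long as possible. This gives bundles $L_k$, $-q\leq k\leq p$,
where a priori $p$ and $q$ may be infinite. By \eqref{eq:step} we may define
$D_k\geq0$ by $e'(L_k)=D_k$ and $e''(L_k)=D_{k-1}$. Then \eqref{eq:degree} and
\eqref{eq:step} give
\[
  D_{k+1}-2D_k+D_{k-1}\leq-2\qquad(-q\leq k<p).
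\]
A nonnegative sequence with this property cannot continue indefinitely in either
direction. Hence $p,q<\infty$ and $D_p=D_{-q-1}=0$. The sequence
$D_k-(k+q+1)(p-k)$ is concave and vanishes at both ends, so it is nonnegative.
Therefore
\begin{equation}\label{eq:pq}
  \frac{E(u)}{4\pi}=D_0+D_{-1}\geq p+q+2pq .
\end{equation}

\textbf{Step 3: Fullness.} If $p+q<n$, some nonzero $b\in\C^{n+1}$ is
orthogonal to all the $L_k$ at one point. For local unit sections $f_k$ of $L_k$,
Step 1 shows that the functions $\langle f_k,b\rangle$ solve a homogeneous
linear system of ODEs along any curve. Hence $b\perp L_0$ everywhere,
contradicting fullness. So $p+q\geq n$, and \eqref{eq:pq} gives
$E(u)\geq4\pi n$. Equality forces $pq=0$, that is, $A'_{L_0}\equiv0$ or
$A''_{L_0}\equiv0$.
\end{proof}

\section{Tangent maps on \texorpdfstring{$\B^3$}{B3}}

We now prove \eqref{eq:intro} and deduce Theorem \ref{thm:3d}.

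\begin{proposition}[Upper bound]\label{prop:upper}
If $u\in C^\infty(\Sp^2;\CP^n)$ and $\hat u$ is minimizing, then
$E(u)\leq4\pi n$. The inequality is strict for $n\geq2$.
\end{proposition}

\begin{proof}
Fix $\eps>0$ and let $v_a$ be as in \eqref{eq:competitor}. For $0<r<1$ this means
\[
  v_a(r\omega)=\Phi^a_{t(r)}(u(\omega)),\qquad t(r):=\frac r{\eps(1-r)} .
\]

We first discuss admissibility. The matrix in \eqref{eq:competitor} is a
Lipschitz function on the closed ball, equal to $P_u$ on the boundary. Its top
eigenvalue is simple except where $t(r)=1$ and $u(\omega)\perp a$. The set
$\{(\omega,a):u(\omega)\perp a\}$ is a $\CP^{n-1}$-bundle over $\Sp^2$, hence a
compact manifold of dimension $2n$. By Sard's theorem, almost every fibre of its
projection to $\CP^n$ is finite. So, for almost every $a$, the map $v_a$ is
locally Lipschitz away from finitely many interior points and equals $u$ on
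$\Sp^2$. Points being removable for $W^{1,2}(\B^3)$, such a $v_a$ is a
competitor whenever its energy is finite. Thus $E(u)\leq E(v_a)$ for almost every
$a$.

Next, $t(r)$ increases from $0$ to $\infty$ and satisfies
\[
  r^2t'=\eps t^2,\qquad 1\leq\eps t',\qquad
  t(r)>1\iff r>\frac\eps{1+\eps}.
\]
We average
$E(v_a)=\frac12\int_0^1\int_{\Sp^2}(|d_\omega v_a|^2+r^2|\partial_rv_a|^2)
\,d\omega\,dr$ over $a$. By Lemma \ref{lem:average},
\begin{align*}
  E(u)\leq\int_{\CP^n}E(v_a)\,d\mu(a)
  &=\int_0^1\Big[\big(\mathbf 1_{\{t>1\}}+A_n(t)\big)E(u)
      +4\pi n\,B_n(t)\,\eps t'\Big]dr\\
  &\leq\frac{E(u)}{1+\eps}+\eps\,\alpha_nE(u)+4\pi n\,\eps\,\beta_n .
\end{align*}
Subtracting $E(u)/(1+\eps)$, dividing by $\eps$ and letting $\eps\to0$, we get
\[
  (1-\alpha_n)E(u)\leq4\pi n\,\beta_n .
\]
By Lemma \ref{lem:sum} we have $0<\beta_n\leq1-\alpha_n$, and the second
inequality is strict if $n\geq2$.
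\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3d}]
Replace $\CP^n$ by the smallest projective subspace containing the image of $u$.
This preserves the hypotheses and makes $u$ full. By Propositions
\ref{prop:lower} and \ref{prop:upper}, $n=1$, $E(u)=4\pi$, and $u$ is
holomorphic or anti-holomorphic. After a reflection, $u$ is therefore a M\"obius
transformation of $\Sp^2$. By the singular value decomposition, composing with
rotations on both sides makes it a dilation $z\mapsto cz$ with $c>0$. Its
Jacobian is $\frac12|du|^2$, so Lemma \ref{lem:balance} gives
\[
  \int_{\Sp^2}u^{-1}(y)\,dy=0=\int_{\Sp^2}y\,dy .
\]
If $c\neq1$, then $u^{-1}$ moves all points other than the poles strictly
towards the same pole, contradicting this identity. Hence $c=1$ and $u$ is an
isometry.
\end{proof}

\section{Tangent maps on \texorpdfstring{$\B^4$}{B4} with an isolated
singularity}

\subsection{Factorization through the Hopf map}

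The first lemma is a consequence of \cite[Theorem 6.2]{GGZ}, which extends a
computation of Rivi\`ere \cite{Riv}; see \cite{CWZ,Lara,Sur} for versions under
an assumption on the Morse index. We use the same test fields, working directly
in $\R^4$. Below, $g$ is the metric of $\Sp^3$ and $I$ is the complex structure
of $\CP^n$.

\begin{lemma}\label{lem:conformal}
Let $u$ be as in Theorem \ref{thm:4d}, and put $\lambda:=|du|/\sqrt2$. On
$\Omega:=\{\lambda>0\}$ there is a smooth unit vector field $T$ such that
\begin{equation}\label{eq:hwc}
  u^*h=\lambda^2(g-T^\flat\otimes T^\flat).
\end{equation}
\end{lemma}

\begin{proof}
Let $U=\hat u$ and $G:=dU\,dU^*=\sum_kU_k\otimes U_k$. The curvature of $\CP^n$
is given by
\[
  \mathcal K(X,Y):=h(R(X,Y)Y,X)
  =\tfrac14\big(|X|^2|Y|^2-h(X,Y)^2+3h(IX,Y)^2\big).
\]
Away from the origin, $\mathcal JU_k=0$ by translation invariance. Since $I$ is
parallel, it follows that
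\begin{align*}
  \sum_kh\big(\mathcal J(IU_k),IU_k\big)
  &=\sum_{k,l}\big(\mathcal K(U_k,U_l)-\mathcal K(IU_k,U_l)\big)
   =\sum_{k,l}\big(h(IU_k,U_l)^2-h(U_k,U_l)^2\big)\\
  &=\langle IGI^{-1},G\rangle-|G|^2=-\tfrac12\big|[G,I]\big|^2 .
\end{align*}
Apply \eqref{eq:stable} with $\psi=IU_k$ and $\eta=\chi(\delta\log|x|)$, where
$0\neq\chi\in C_c^\infty((-\infty,0))$ and $\delta>0$. Summing over $k$ and using
homogeneity, we obtain
\[
  \frac12\int_\R\chi^2\int_{\Sp^3}\big|[G,I]\big|^2
  \leq\delta^2\int_\R(\chi')^2\int_{\Sp^3}|du|^2 .
\]
Letting $\delta\to0$ shows that $G$ commutes with $I$, so its eigenspaces are
complex. Its rank is at most $3$. Hence, at points of $\Omega$, it has exactly
one nonzero eigenvalue, namely $\lambda^2$, and the corresponding eigenspace
$\operatorname{im}du$ is a complex line. Thus $du^*du$ has eigenvalues
$\lambda^2,\lambda^2,0$. The orientations of $\operatorname{im}du$ and $\Sp^3$
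orient $\ker du$, and we let $T$ be its positive unit vector.
\end{proof}

For $n=1$ the next proposition is due to Baird and Wood \cite{BaW}. The identity
\eqref{eq:monopole} on which our proof rests is a special case of the monopole
equations for shear-free geodesic congruences, see Calderbank and Pedersen
\cite{CP}.

\begin{proposition}\label{prop:factor}
Let $u\in C^\infty(\Sp^3;\CP^n)$ be a nonconstant harmonic map satisfying the
conclusion of Lemma \ref{lem:conformal}. Then $u=f\circ H\circ Q$ for some
$Q\in\mathrm O(4)$ and some smooth $f\colon\CP^1\to\CP^n$.
\end{proposition}

\begin{proof}
\textbf{Step 1: The twist is harmonic.} On $\Omega$ the stress-energy tensor is
$\lambda^2T^\flat\otimes T^\flat$. The component of its divergence orthogonal to
$T$ is $\lambda^2\nabla_TT$, so $\nabla_TT=0$. As $du(T)=0$, the flow of $T$
preserves $u^*h$. By \eqref{eq:hwc}, the symmetric part of
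$\nabla T\colon T^\perp\to T^\perp$ is therefore $\sigma\,\Id$, where
$\sigma:=-T\log\lambda$. Hence
\begin{equation}\label{eq:DT}
  \nabla_XT=\sigma\big(X-g(X,T)T\big)+\kappa\,T\times X
\end{equation}
for a smooth function $\kappa$ on $\Omega$, the \emph{twist}. In particular
$\ddiv T=2\sigma$ and $\curl T=2\kappa T$. Inserting \eqref{eq:DT} into the Ricci
identity $\sum_i(\nabla_i\nabla_jT_i-\nabla_j\nabla_iT_i)=2T_j$ gives
\begin{equation}\label{eq:ricci}
  \nabla\kappa\times T-\nabla\sigma-(T\sigma+2\sigma^2-2\kappa^2)T=2T .
\end{equation}
The $T$-component of \eqref{eq:ricci} and the identity $\ddiv\curl T=0$ yield
\begin{equation}\label{eq:ode}
  T\sigma=\kappa^2-\sigma^2-1,\qquad T\kappa=-2\sigma\kappa .
\end{equation}
Taking the cross product of $T$ with \eqref{eq:ricci}, we now find
\begin{equation}\label{eq:monopole}
  \nabla\kappa=T\times\nabla\sigma-2\sigma\kappa T=-\curl(\sigma T).
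\end{equation}
Therefore $\Delta\kappa=0$ in $\Omega$.

\textbf{Step 2: The twist has no zeros.} Suppose that $\kappa(x)=0$. By
\eqref{eq:ode}, $\kappa$ vanishes on the maximal integral curve of $T$ through
$x$. Along this curve $y:=1/\lambda$ satisfies $y'=\sigma y$, and so $y''=-y$.
Thus $y$ is bounded, so the curve stays in a compact subset of $\Omega$ and is
defined for all times. But $y''=-y$ has no positive solution on $\R$.

\textbf{Step 3: Conclusion.} Since $u$ is real-analytic, the compact set
$\Sp^3\setminus\Omega=\{du=0\}$ is a countable union of analytic submanifolds.
None of them has dimension $2$ or more. Otherwise $u$ would have the Cauchy data
of a constant map on an analytic surface, and would be constant by uniqueness in
the Cauchy--Kovalevskaya theorem. Points and curves have zero $2$-capacity in
dimension three \cite[\S4.7]{EG}, so there are $\chi_j\in C_c^\infty(\Omega)$
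with $\chi_j\to1$ almost everywhere and $\|\nabla\chi_j\|_{L^2}\to0$. Testing
$\Delta\kappa=0$ with $\chi_j^2/\kappa$ and using Cauchy--Schwarz gives
\[
  \int_\Omega\chi_j^2\frac{|\nabla\kappa|^2}{\kappa^2}
  \leq4\int_\Omega|\nabla\chi_j|^2\longrightarrow0 .
\]
So $\kappa$ is locally constant and nonzero, and $\sigma=0$ by \eqref{eq:ode}.

By \eqref{eq:DT}, $T$ is a Killing field. On a small ball in $\Omega$ we can thus
write $T(x)=Jx$ for a skew-symmetric matrix $J$, which is orthogonal because
$|T|=1$. Hence $J=Q^{-1}iQ$ for some $Q\in\mathrm O(4)$. By analyticity,
$du_x(Jx)=0$ on all of $\Sp^3$. This means that $u$ is constant on the fibres of
the submersion $H\circ Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:4d}}

The passage to dimension three is taken from
\cite[Lemma 6.6 and Corollary 6.7]{GGZ}.

\begin{lemma}\label{lem:lift}
Let $f\in C^\infty(\Sp^2;\CP^n)$. If $\widehat{f\circ H}$ is minimizing in
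$\B^4$, then $\hat f$ is minimizing in $\B^3$.
\end{lemma}

\begin{proof}
Away from $0$, the map $\Pi(x):=|x|^2H(x/|x|)$ from $\B^4$ to $\B^3$ is a
submersion. Its differential multiplies lengths by $2|x|$ on
$(\ker d\Pi)^\perp$, and its fibres are circles of length $2\pi|x|$. Since
$(2|x|)^2\cdot2\pi|x|/(2|x|)^3=\pi$, the coarea formula gives
\[
  E(W\circ\Pi)=\pi E(W)
\]
for every vector-valued $W$ which is smooth away from $0$. By density, the
identity extends to all $W\in\hat f+W^{1,2}_0(\B^3)$, and then
$W\circ\Pi\in\hat f\circ\Pi+W_0^{1,2}(\B^4)$. As
$\hat f\circ\Pi=\widehat{f\circ H}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4d}]
Lemma \ref{lem:conformal} and Proposition \ref{prop:factor} give
$u=f\circ H\circ Q$. By Lemma \ref{lem:lift}, $\hat f$ is minimizing, and in
particular $f$ is harmonic. By Theorem \ref{thm:3d}, $f$ is an isometry onto a
projective line, so it is holomorphic or anti-holomorphic. In the first case take
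$\iota=f$. In the second take $\iota([z])=f([\bar z])$, and replace $Q$ by
$x\mapsto\overline{Qx}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}

Here we use the theorem of Coron and Gulliver \cite[Theorem 5.1]{CG} that
$\hat H$ minimizes the energy among maps in $W^{1,2}(\B^4;\CP^1)$ with trace $H$.
The idea of reducing to it by quaternionic projections is from \cite{GGZ}, where
the projections are reached as limits of projective transformations. We average
over them directly.

By Lemma \ref{lem:lift} it suffices to treat $u=\iota\circ H\circ Q$. Applying
isometries and enlarging the target, we may assume that
$\C^{n+1}=(\C^2)^{k+1}$ with $k\geq1$, and that $u(z)=[z:0:\dots:0]$. Consider the
random linear map
\[
  M=(q_0,\dots,q_k)\colon(\C^2)^{k+1}\to\C^2,\qquad
  q_j=\begin{pmatrix}b_j&-\bar c_j\\c_j&\bar b_j\end{pmatrix},
\]
where the $b_j,c_j$ are independent standard complex Gaussians, and put
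$\pi_M([z]):=[Mz]$. Almost surely $q_0$ is a positive multiple of a unitary
matrix, so $\pi_M\circ u$ is $H$ followed by an isometry.

Let $X$ be a tangent vector, represented by $Z\perp z$ with $|z|=1$. We claim that
\begin{equation}\label{eq:gauss}
  \mathbb E\,|Mz|^{-2}=1,\qquad\mathbb E\,|d\pi_M(X)|^2=|X|^2 .
\end{equation}
The law of $M$ is invariant under right multiplication by $\mathrm{Sp}(k+1)$. We
may therefore take $z=(e_1,0,\dots,0)$ and $Z=(\xi e_2,\eta e_1,0,\dots,0)$ with
$\xi,\eta\in\C$. Then $|Mz|^2=|b_0|^2+|c_0|^2$ has density $\tau e^{-\tau}$ on
$(0,\infty)$, which gives the first identity. Replacing $M$ by $q_0^{-1}M$ shows
that $|d\pi_M(X)|=2|\xi+\eta\zeta|$, where $\zeta$ is the second entry of
$q_0^{-1}q_1e_1$. Given $q_0$, this entry has mean $0$ and variance $|Mz|^{-2}$.
Hence $\mathbb E|d\pi_M(X)|^2=4(|\xi|^2+|\eta|^2)$, proving the claim.

Now let $v\in W^{1,2}(\B^4;\CP^n)$ have trace $u$, and write
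$|Mv|^2:=\operatorname{tr}(MP_vM^*)$. By \eqref{eq:gauss} and Fubini's theorem,
almost surely $|Mv|>0$ almost everywhere and $|dv|/|Mv|\in L^2$. For such $M$,
the matrices $MP_vM^*/\max\{|Mv|^2,\delta\}$ are Lipschitz functions of $v$,
with gradients bounded by $C_M|dv|/|Mv|$. They have boundary values
$P_{\pi_M\circ u}$ for small $\delta$, and converge to $P_{\pi_M\circ v}$ as
$\delta\to0$. Thus $\pi_M\circ v$ belongs to $W^{1,2}(\B^4;\CP^1)$ and has trace
$\pi_M\circ u$. By \eqref{eq:gauss} and the Coron--Gulliver theorem,
\[
  E(v)=\mathbb E\big[E(\pi_M\circ v)\big]\geq E(\hat H)=E(\hat u),
\]
which proves Theorem \ref{thm:conv}.\qed

\end{document}
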